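\documentclass[a4paper,11pt]{article}
\usepackage{indentfirst,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Blow up for Semilinear Wave Equations
with Variable Coefficients outside an Obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Dirichlet problem outside a compact obstacle for
\[
u_{tt}-\partial_i(a_{ij}(x)\partial_ju)=|u|^p
\qquad\mbox{and}\qquad
u_{tt}-\partial_i(a_{ij}(x)\partial_ju)=|u_t|^p,
\]
where $a_{ij}=\delta_{ij}$ for large $|x|$. Zhou and Han proved blow up, with
lifespan estimates, below the Strauss exponent for the first equation and up
to the Glassey exponent for the second. We prove both theorems with a single
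elliptic weight. For the first equation we need no harmonic function, no
estimate at the boundary and no lemma on differential inequalities: far from
the obstacle an interior estimate suffices, and the remaining region is
absorbed by the nonlinear term. The proof is the same in every dimension and
uses no regularity of the obstacle.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a compact subset of the open ball $B_R\subset\R^n$, where
$R\geq1$, and let $D=\R^n\setminus\Omega$ be an exterior domain, that is,
$D$ has no bounded component. For $p>1$ and $0<\eps\leq1$ we study the problems
\begin{equation}\label{P1}
\left\{
\begin{array}{ll}
u_{tt}-Lu=|u|^p, & t>0,\ x\in D,\\
u(0,x)=\eps f(x),\quad u_t(0,x)=\eps g(x), & x\in D,\\
u=0, & t\geq0,\ x\in\partial D,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{P2}
\left\{
\begin{array}{ll}
u_{tt}-Lu=|u_t|^p, & t>0,\ x\in D,\\
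u(0,x)=\eps f(x),\quad u_t(0,x)=\eps g(x), & x\in D,\\
u=0, & t\geq0,\ x\in\partial D.
\end{array}\right.
\end{equation}
Here $L=\partial_i(a_{ij}(x)\partial_j)$, with summation over repeated
indices. The real symmetric matrix $(a_{ij})$ is smooth in $D$, equals the
identity for $|x|\geq R$, and satisfies
\[
\Lambda^{-1}|\xi|^2\leq a_{ij}(x)\xi_i\xi_j\leq\Lambda|\xi|^2,
\qquad x\in D,\ \xi\in\R^n,
\]
for some $\Lambda\geq1$. The Strauss exponent $p_1(n)$ is the positive root of
$(n-1)p^2-(n+1)p-2=0$, and the Glassey exponent is $p_2(n)=1+\frac{2}{n-1}$.
Both are taken to be $\infty$ when $n=1$.

For \eqref{P1} with $L=\Delta$ and no obstacle, blow up in the range
$1<p<p_1(n)$ is due to John \cite{John79} for $n=3$, Glassey \cite{Glassey}
for $n=2$ and Sideris \cite{Sideris} for $n\geq4$. Yordanov and Zhang
\cite{YZ} simplified the proof by using two positive solutions of the linear
equation, a stationary one $\phi_0(x)$ and one of the form $e^{-t}\phi_1(x)$.
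Ikeda, Sobajima and Wakasa \cite[Section 2]{ISW} later replaced the
differential inequalities in such proofs by cut-offs in time. For \eqref{P2}
in the same setting we refer to John \cite{John81} and Zhou \cite{Zhou}.

Zhou and Han \cite{ZH} treated both problems with an obstacle and variable
coefficients. For \eqref{P1} they construct $\phi_0$ and $\phi_1$ vanishing on
$\partial D$, compare the two near the boundary by Hopf's lemma in order to
integrate $\phi_0^{-1/(p-1)}\phi_1^{p/(p-1)}$, and conclude with a lemma on
second order differential inequalities. The shortest argument we know for
general obstacles is the one written for $n=2$ by Lai, Liu, Wakasa and Wang
\cite[Sections 3 and 4.1]{LLWW}. It follows \cite{ISW} and dispenses with the
last lemma, but it keeps the two weights, Hopf's lemma and the singular
integral. The harmonic weight also appears in the work of Sobajima and Wakasa
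\cite{SW} on the exterior of a ball.

In this paper we show that $\phi_0$, and with it all the analysis at the
boundary, can be omitted. The purpose of $\phi_0$ is to bound $|u|^p$ from
above on the whole domain. At times of order $\tau$, however, such a bound is
needed only where $|x|\geq\tau/4$. There the equation has constant
coefficients, and a rescaled bump function gives the bound. Where
$|x|<\tau/4$, the function $e^{-t}\phi_1$ is exponentially small, and Young's
inequality absorbs $u$ into the positive nonlinear term, which is usually
discarded at this step.

The bump function estimate is the standard test function method of Mitidieri
and Pohozaev \cite{MP}, and the time cut-off is used as in \cite{ISW,LLWW}.
The closest precedent for the localization is the work of Lai and Zhou
\cite{LZ} on the Schwarzschild spacetime; see also \cite{LL}. They bound the
nonlinear term far from the horizon by cut-offs in space and time, and they
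supplement this with a second bound on the whole exterior region. Our
observation is that the absorption just described makes any such global bound
unnecessary. For \eqref{P2} we claim no new idea: the proof is that of
\cite{ZH}, shortened by the variation of constants formula.

We assume throughout that
\begin{equation}\label{data}
(f,g)\in H_0^1(D)\times L^2(D),\qquad f,g\geq0,\qquad
f=g=0\ \mbox{ for }|x|>R.
\end{equation}
Write $N$ for the nonlinear term, $|u|^p$ or $|u_t|^p$. A \emph{solution on
$[0,T)$} is a function
\[
u\in C([0,T);H_0^1(D))\cap C^1([0,T);L^2(D))
\quad\mbox{with}\quad N\in C([0,T);L^1(D))
\]
which takes the initial data, satisfies the equation in the sense of
distributions, and vanishes for $|x|>t+R$. The solutions considered in
\cite{ZH} belong to this class. Indeed, for \eqref{P1} with $p<p_1(n)$ the
condition on $N$ follows from the Sobolev embedding and the support condition,
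because $p_1(3)<6$ and $p_1(n)\leq2$ for $n\geq4$. For \eqref{P2} it follows
from the assumption $u_t\in C([0,T);L^{\max(2,p)}(D))$ made there.

For problem \eqref{P1} we prove the following.

\begin{theorem}\label{thm1}
Let $n\geq1$ and $1<p<p_1(n)$. Assume \eqref{data} and $f+g\not\equiv0$. If
\eqref{P1} has a solution on $[0,T)$, then $T<\infty$ and
\[
T\leq A_1\,\eps^{-\frac{2p(p-1)}{2+(n+1)p-(n-1)p^2}},
\]
where $A_1$ does not depend on $\eps$ or on the solution.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{ZH} is the case in which $n\geq3$, $f\not\equiv0$, and
$\partial\Omega$ is smooth and satisfies a ball condition. For $n\leq2$ the
exponent above is not always optimal; see \cite{ISW,LLWW}.
\end{remark}

The result for problem \eqref{P2}, which contains Theorem 1.2 of \cite{ZH},
reads as follows.

\begin{theorem}\label{thm2}
Let $n\geq1$, $p>1$ and $(n-1)(p-1)\leq2$. Assume \eqref{data} and
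$g\not\equiv0$. If \eqref{P2} has a solution on $[0,T)$, then $T<\infty$.
Moreover, with $A_2$ and $B_2$ independent of $\eps$ and of the solution,

\smallskip
\noindent{\rm(i)} $T\leq A_2\,\eps^{-\frac{p-1}{1-(n-1)(p-1)/2}}$
if $(n-1)(p-1)<2$;

\smallskip
\noindent{\rm(ii)} $T\leq\exp(B_2\,\eps^{-(p-1)})$ if $(n-1)(p-1)=2$.
\end{theorem}

Section 2 constructs the weight. Theorems \ref{thm1} and \ref{thm2} are proved
in Sections 3 and 4. We write $p'=p/(p-1)$, and $C$ denotes positive constants
that depend only on $n,p,R,D,a_{ij},f,g$.

\section{Preliminaries}

The weight is the function $\phi_1$ of \cite{YZ,ZH}, which we construct here
in full. Apart from basic properties of Sobolev spaces, we quote only two
interior facts \cite[Corollary 8.11 and Theorem 3.5]{GT}: a weak solution of
$L\phi=\phi$ is smooth in $D$, and a nonnegative solution that vanishes at a
point of $D$ vanishes on the whole component of that point. Put
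\[
E(v,z)=\int_D\left(a_{ij}\partial_jv\,\partial_iz+vz\right)dx .
\]

\begin{lemma}\label{weight}
There is a function $\phi$ such that $\beta\phi\in H_0^1(D)$ for all
$\beta\in C_c^\infty(\R^n)$,
\begin{equation}\label{eq:phi}
E(\phi,z)=0\quad\mbox{for all $z\in H_0^1(D)$ with bounded support,}
\end{equation}
and
\begin{equation}\label{bd:phi}
0<\phi(x)\leq C(1+|x|)^{-(n-1)/2}e^{|x|},\qquad x\in D.
\end{equation}
\end{lemma}

\begin{proof}
The function $h(x)=\int_{S^{n-1}}e^{x\cdot\omega}\,d\omega$ satisfies
$\Delta h=h$ and tends to $\infty$ as $r=|x|\to\infty$. It obeys the upper
bound in \eqref{bd:phi}. This is clear if $n=1$ or $r\leq1$, and otherwise
\[
h(x)=C\int_0^\pi e^{r\cos s}\sin^{n-2}s\,ds
\leq Ce^r\int_0^\infty e^{-2rs^2/\pi^2}s^{n-2}\,ds=Cr^{-(n-1)/2}e^r .
\]
Let $0\leq\chi\leq1$ be smooth, with $\chi=0$ on $B_{R+1}$ and $\chi=1$
outside $B_{R+2}$. Then $w=(L-1)(\chi h)$ belongs to $C_c^\infty(D)$. By the
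Riesz representation theorem there is $v\in H_0^1(D)$ with
$E(v,z)=\int_Dwz\,dx$ for all $z\in H_0^1(D)$. Hence $\phi=\chi h+v$ has the
stated boundary behaviour and satisfies \eqref{eq:phi}.

Fix $M>\max|w|$. Taking $z=(\pm v-M)_+$ gives
$E(z,z)=\int_D(\pm w-M)z\,dx\leq0$, so $|v|\leq M$. This proves the upper bound
in \eqref{bd:phi}, and it shows that $\phi>0$ for large $|x|$. We may therefore
take $z=(-\phi)_+$ in \eqref{eq:phi}, which gives $E(z,z)=0$, that is,
$\phi\geq0$. Since every component of $D$ is unbounded, the strong maximum
principle yields $\phi>0$.
\end{proof}

\begin{lemma}\label{ode}
Let $u$ be a solution of \eqref{P1} or \eqref{P2} on $[0,T)$. Then
$y(t)=\int_Du\phi\,dx$ belongs to $C^2([0,T))$ and
\begin{equation}\label{eq:y}
y''-y=\int_DN\phi\,dx,\qquad
y(0)=\eps\int_Df\phi\,dx,\qquad y'(0)=\eps\int_Dg\phi\,dx .
\end{equation}
\end{lemma}

\begin{proof}
For $z\in C_c^\infty(D)$ the equation says that
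\[
\frac{d^2}{dt^2}\int_Duz\,dx-\int_Duz\,dx+E(u,z)=\int_DNz\,dx
\]
as distributions in $t$. This extends to bounded $z\in H_0^1(D)$, since such a
$z$ is the limit, in $H^1$ and almost everywhere, of a uniformly bounded
sequence in $C_c^\infty(D)$. For $t<T'<T$ take $z=\beta\phi$, where
$\beta\in C_c^\infty(\R^n)$ equals $1$ on $B_{T'+R}$. Then
$E(u,z)=E(\phi,u)=0$ by \eqref{eq:phi}. We obtain \eqref{eq:y}, and
$y\in C^2$ because the right side is continuous.
\end{proof}

In both of the following sections we write $\psi(t,x)=e^{-t}\phi(x)$.

\section{The proof of Theorem \ref{thm1}}

The hypothesis $1<p<p_1(n)$ means that
\[
\kappa:=\frac2{p-1}-\frac1p-\frac{n-1}2
=\frac{2+(n+1)p-(n-1)p^2}{2p(p-1)}>0 .
\]
We shall prove that
\begin{equation}\label{goal}
\eps\leq C\tau^{-\kappa}\qquad\mbox{whenever}\quad 8R\leq\tau<T/2 .
\end{equation}
This gives $T\leq\max\{16R,\,2(C/\eps)^{1/\kappa}\}$, which is the theorem
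because $\eps\leq1$.

Fix such a $\tau$. For $\tau/2\leq t\leq\tau$ the support of $u$ lies in the
union of
\begin{align*}
J&=\{(t,x):\ \tau/2\leq t\leq\tau,\ x\in D,\ |x|<\tau/4\},\\
K&=\{(t,x):\ \tau/2\leq t\leq\tau,\ \tau/4\leq|x|\leq t+R\}.
\end{align*}
Fix also an integer $m\geq2p'$, so that $m-2\geq m/p$. We begin with an
estimate on $K$ which involves neither the data nor the obstacle.

\begin{lemma}\label{interior}
We have $\|u\|_{L^p(K)}\leq C\tau^{\frac{n+1}p-\frac2{p-1}}$.
\end{lemma}

\begin{proof}
Choose a smooth function $0\leq\theta\leq1$ with compact support in
$\{0<t<2,\ |x|>1/8\}$ and equal to $1$ on
$\{1/2\leq t\leq1,\ 1/4\leq|x|\leq2\}$. The function
$\Theta(t,x)=\theta(t/\tau,x/\tau)^m$ equals $1$ on $K$. Its support has
measure at most $C\tau^{n+1}$ and lies in $(0,T)\times\{|x|>R\}$, where
$L=\Delta$. Moreover $|\Theta_{tt}-\Delta\Theta|\leq C\tau^{-2}\Theta^{1/p}$.
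By the equation and H\"older's inequality,
\[
I:=\iint|u|^p\Theta\,dx\,dt=\iint u\,(\Theta_{tt}-\Delta\Theta)\,dx\,dt
\leq C\tau^{-2+\frac{n+1}{p'}}I^{1/p}.
\]
Since $I$ is finite, $I\leq C\tau^{n+1-2p'}$. Taking $p$-th roots proves the
lemma.
\end{proof}

Now let $0\leq\eta\leq1$ be smooth, with $\eta=1$ on $(-\infty,1/2]$ and
$\eta=0$ on $[1,\infty)$, and put $\rho(t)=\eta(t/\tau)^m$. Then
$\rho''-2\rho'$ vanishes outside $[\tau/2,\tau]$, and
$|\rho''-2\rho'|\leq C\tau^{-1}\rho^{1/p}$. Multiplying \eqref{eq:y} by
$e^{-t}\rho(t)$ and integrating by parts twice, we get
\begin{equation}\label{main}
\begin{split}
\eps\int_D(f+g)\phi\,dx+\int_0^\tau\!\!\int_D|u|^p\rho\,\psi\,dx\,dt
&=\int_0^\tau(\rho''-2\rho')e^{-t}y\,dt\\
&\leq C\tau^{-1}\iint_{J\cup K}|u|\rho^{1/p}\psi\,dx\,dt .
\end{split}
\end{equation}

On $J$ we have $\psi\leq Ce^{-\tau/4}$ by \eqref{bd:phi}. Young's inequality
$ab\leq a^p+b^{p'}$, with $a=|u|\rho^{1/p}$ and $b=C\tau^{-1}$, therefore
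bounds the contribution of $J$ by
\[
\iint_J|u|^p\rho\,\psi\,dx\,dt+C\tau^{n+1}e^{-\tau/4}.
\]
The first term is finite and is absorbed by the left side of \eqref{main}.
The second is at most $C\tau^{-\kappa}$.

On $K$ we have $\psi\leq C\tau^{-(n-1)/2}e^{|x|-t}$ by \eqref{bd:phi}, and so
\[
\iint_K\psi^{p'}dx\,dt\leq C\tau^{(n-1)(1-p'/2)}
\int_{\tau/2}^\tau\int_0^{t+R}e^{p'(r-t)}\,dr\,dt\leq C\tau^{n-(n-1)p'/2}.
\]
By H\"older's inequality and Lemma \ref{interior}, the contribution of $K$ is
at most
\[
C\tau^{-1}\|u\|_{L^p(K)}\|\psi\|_{L^{p'}(K)}
\leq C\tau^{-1+\frac{n+1}p-\frac2{p-1}+\frac n{p'}-\frac{n-1}2}
=C\tau^{-\kappa}.
\]
Since $\int_D(f+g)\phi\,dx>0$, \eqref{goal} follows, and Theorem \ref{thm1} is
proved. \qed

\section{The proof of Theorem \ref{thm2}}

Let $n_0(t)=\int_D|u_t|^p\phi\,dx$, and define
\[
H(t)=y'(0)+\int_0^te^{-s}n_0(s)\,ds .
\]
This is twice the functional $F$ of \cite[Section 4]{ZH}. It is nondecreasing,
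and $H(0)=\eps\int_Dg\phi\,dx>0$. Solving \eqref{eq:y} by variation of
constants, and using $y(0)\geq0$ and $\cosh s\geq e^s/2$, we find
\[
y'(t)=y(0)\sinh t+y'(0)\cosh t+\int_0^t\cosh(t-s)\,n_0(s)\,ds
\geq\tfrac12e^tH(t).
\]
Thus $H\leq2\int_Du_t\psi\,dx$, while $H'=\int_D|u_t|^p\psi\,dx$. By
\eqref{bd:phi},
\[
\int_{D\cap B_{t+R}}\psi\,dx\leq C\int_0^{t+R}r^{(n-1)/2}e^{r-t}\,dr
\leq C(t+R)^{(n-1)/2}.
\]
H\"older's inequality with respect to the measure $\psi\,dx$ now gives
\[
H^p\leq C(t+R)^\sigma H',\qquad \sigma=\frac{(n-1)(p-1)}2\leq1 .
\]
Dividing by $(t+R)^\sigma H^p$ and integrating, we obtain
\[
\int_0^T\frac{dt}{(t+R)^\sigma}\leq C\int_{H(0)}^\infty\frac{ds}{s^p}
\leq C\eps^{-(p-1)}.
\]
Hence $T<\infty$. If $\sigma<1$, then
$(T+R)^{1-\sigma}\leq R^{1-\sigma}+C\eps^{-(p-1)}$. If $\sigma=1$, then
$\log(T+R)\leq\log R+C\eps^{-(p-1)}$. Since $\eps\leq1$, these inequalities
give (i) and (ii), and Theorem \ref{thm2} is proved. \qed

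\begin{thebibliography}{99}

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Glassey} R. T. Glassey, Finite-time blow-up for solutions of
nonlinear wave equations, \emph{Math. Z.} 177 (1981), 323--340.

\bibitem{ISW} M. Ikeda, M. Sobajima and K. Wakasa, Blow-up phenomena of
semilinear wave equations and their weakly coupled systems,
\emph{J. Differential Equations} 267 (2019), 5165--5201; arXiv:1807.03937.

\bibitem{John79} F. John, Blow-up of solutions of nonlinear wave equations in
three space dimensions, \emph{Manuscripta Math.} 28 (1979), 235--268.

\bibitem{John81} F. John, Blow-up for quasi-linear wave equations in three
space dimensions, \emph{Comm. Pure Appl. Math.} 34 (1981), 29--51.

\bibitem{LLWW} N.-A. Lai, M. Liu, K. Wakasa and C. Wang, Lifespan estimates
for 2-dimensional semilinear wave equations in asymptotically Euclidean
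exterior domains, \emph{J. Funct. Anal.} 281 (2021); arXiv:2006.12192.

\bibitem{LZ} N.-A. Lai and Y. Zhou, Blow-up and lifespan estimate to a
nonlinear wave equation in Schwarzschild spacetime, arXiv:2212.09046.

\bibitem{LL} Mengliang Liu and Mengyun Liu, Blow-up for semilinear wave
equations with damping and potential in high dimensional Schwarzschild
spacetime, arXiv:2308.01691.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, A priori estimates and blow-up
of solutions to nonlinear partial differential equations and inequalities,
\emph{Proc. Steklov Inst. Math.} 234 (2001).

\bibitem{Sideris} T. C. Sideris, Nonexistence of global solutions to
semilinear wave equations in high dimensions,
\emph{J. Differential Equations} 52 (1984), 378--406.

\bibitem{SW} M. Sobajima and K. Wakasa, Finite time blowup of solutions to
semilinear wave equation in an exterior domain, arXiv:1812.09182.

\bibitem{YZ} B. Yordanov and Q. S. Zhang, Finite-time blowup for wave
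equations with a potential, \emph{SIAM J. Math. Anal.} 36 (2005), 1426--1433.

\bibitem{Zhou} Y. Zhou, Blow up of solutions to the Cauchy problem for
nonlinear wave equations, \emph{Chinese Ann. Math. Ser. B} 22 (2001),
275--280.

\bibitem{ZH} Y. Zhou and W. Han, Blow-up of solutions to semilinear wave
equations with variable coefficients and boundary,
\emph{J. Math. Anal. Appl.} 374 (2011), 585--601; arXiv:1003.1824.

\end{thebibliography}

\end{document}
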